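\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newenvironment{cproof}
{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\square$ Claim.}}
{\end{proof}}

\newcommand{\ccb}{conditionally co-Brou\-wer\-ian}
\newcommand{\ckcb}{conditionally $\kappa$-co-Brou\-wer\-ian}
\newcommand{\MID}{\textup{(MID$_\kappa$)}}
\newcommand{\jz}{$\langle\vee,0\rangle$}
\newcommand{\jzh}{\jz-ho\-mo\-mor\-phism}
\newcommand{\jzs}{\jz-sem\-i\-lat\-tice}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
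\newcommand{\sd}{\smallsetminus}
\newcommand{\two}{\mathbf{2}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[The scope of congruence amalgamation]
{The exact scope of two-dimensional congruence amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Wehrung proved that \ccb\ lattices have the one- and two-dimensional
congruence lifting properties for partial lattices, and he conjectured that
each property characterizes them. We prove both conjectures. More precisely,
for an infinite cardinal~$\kappa$, a \jzs\ has the lifting property for all
truncated squares of lattices with bottom of size less than~$\kappa$ if and only
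if its nonempty subsets of size less than~$\kappa$ have meets, over which joins
distribute.

For uncountable~$\kappa$, we represent every \ckcb\ semilattice of size at
most~$\kappa^+$ as the congruence semilattice of a relatively complemented
\emph{modular} lattice. If $\kappa$ is regular and
$\kappa^{<\kappa}\leq\kappa^{++}$, the bound~$\kappa^+$ is optimal, even for
representation by arbitrary lattices. Finally, the free lattice on three
generators has no congruence-permutable, congruence-preserving extension. This
settles the countable case of a problem of Gr\"atzer, Lakser, and Wehrung.
\end{abstract}

\maketitle

\section{Introduction}

The functor $\Conc$ sends a lattice, or a partial lattice, to its \jzs\ of
compact congruences. We study the semilattices~$S$ for which homomorphisms
into~$S$ can be realized through this functor. Two kinds of diagrams will occur:
single partial lattices, and \emph{truncated squares}
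$P_1\leftarrow P_0\rightarrow P_2$, with \emph{bottom}~$P_0$ and
\emph{sides}~$P_1$,~$P_2$. A homomorphism from a diagram to an object is a
compatible family of homomorphisms. Our terminology comes from
F.~Wehrung~\cite{W02}.

\begin{definition}
Let $\DD$ be a diagram of partial lattices and let $S$ be a \jzs. A homomorphism
$\varphi\colon\Conc\DD\to S$ \emph{factors through} a partial lattice~$L$ if
$\varphi=\psi\circ\Conc f$ for some $f\colon\DD\to L$ and some \jzh\
$\psi\colon\Conc L\to S$. If $\psi$ is an isomorphism, then $f$ is a \emph{lift}
of~$\varphi$. The lift is \emph{good} if $L$ is a relatively complemented
lattice, generated by the range of~$f$ as an ideal (or, at one's choice, as a
filter), and also as a convex sublattice in case the range of~$\varphi$
generates~$S$ as an ideal.
\end{definition}

A \jzs\ is \emph{\ccb} if each of its principal ideals is a complete lattice
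satisfying the law
\begin{equation}\label{Eq:MID}
b\vee\bigwedge Z=\bigwedge\setm{b\vee z}{z\in Z}.
\end{equation}
The work of J.~T\r{u}ma~\cite{Tuma} and of G.~Gr\"atzer, H.~Lakser, and
F.~Wehrung~\cite{GLW} on finite~$S$ was extended in two directions, see
\cite[Theorem~D]{W03} and \cite[Theorems 4 and~5]{W02}.

\begin{theorem}[Wehrung]\label{T:Old}
A homomorphism $\varphi\colon\Conc\DD\to S$ has a good lift in each of the
following cases:
\begin{enumerate}
\item $S$ is a distributive lattice with zero, and $\DD$ is a truncated square
of lattices with finite bottom.
\item $S$ is \ccb, and $\DD$ is either a partial lattice or a truncated square
of partial lattices whose bottom is a lattice.
\end{enumerate}
\end{theorem}

Conversely, the lifting properties in~(ii) force $S$ to be a conditionally
complete lattice, see \cite{TuWe} and \cite[Section~9]{W02}. The necessity
of~\eqref{Eq:MID} was left open. Problems 1 and~2 of~\cite{W02} ask whether
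factoring alone forces a distributive~$S$ to be \ccb, and positive answers are
conjectured there. We prove both conjectures, without assuming distributivity.

\begin{theorem}\label{T:Main}
For a \jzs\ $S$, the following are equivalent:
\begin{enumerate}
\item $S$ is \ccb.
\item For each truncated square $\DD$ of partial lattices whose bottom is a
lattice, every homomorphism $\Conc\DD\to S$ has a good lift.
\item For each partial lattice $P$, every homomorphism $\Conc P\to S$ factors
through a lattice.
\item For each truncated square $\DD$ of Boolean lattices, every homomorphism
$\Conc\DD\to S$ factors through a partial lattice.
\end{enumerate}
\end{theorem}

For squares of lattices, the two parts of Theorem~\ref{T:Old} turn out to be the
ends of a scale, and we find the exact hypothesis at each point of it. For an
infinite cardinal~$\kappa$, say that $S$ satisfies \MID\ if every nonempty
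$Z\subseteq S$ with $|Z|<\kappa$ has a meet and satisfies~\eqref{Eq:MID} for all
$b\in S$.

\begin{theorem}\label{T:Bottom}
For an infinite cardinal $\kappa$ and a \jzs\ $S$, the following are equivalent:
\begin{enumerate}
\item $S$ satisfies \MID.
\item For each truncated square $\DD$ of lattices with bottom of size less
than~$\kappa$, every homomorphism $\Conc\DD\to S$ has a good lift.
\item For each truncated square $\DD$ of Boolean lattices with bottom of size
less than~$\kappa$, every homomorphism $\Conc\DD\to S$ factors through a partial
lattice.
\end{enumerate}
\end{theorem}

There is no bound here on the size of~$S$ or of the sides. For instance, the
algebra of Borel sets of reals is not \ccb, yet it satisfies~(ii) for all
countable bottoms.

Bounding the whole diagram leads to a different condition, from
\cite[Definition~7.1]{W02}. One calls $S$ \emph{\ckcb} if the following hold for
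all nonempty $X,Z\subseteq S$ of size less than~$\kappa$ and all $a,b\in S$
(inequalities between sets are meant elementwise):
\begin{itemize}
\item \emph{interpolation}: if $X\leq Z$, then $X\leq c\leq Z$ for some
$c\in S$;
\item \emph{interval axiom}: if $a\leq b\vee z$ for all $z\in Z$, then
$a\leq b\vee c$ for some $c\leq Z$.
\end{itemize}
For $\kappa=\aleph_0$ this means that $S$ is distributive. The implications
towards~(i) are the new part of the next result.

\begin{theorem}\label{T:Small}
For an infinite cardinal $\kappa$ and a \jzs\ $S$, the following are equivalent,
where $\DD$ and $P$ are restricted to size less than~$\kappa$:
\begin{enumerate}
\item $S$ is \ckcb.
\item For each truncated square $\DD$ of partial lattices whose bottom is a
lattice, every homomorphism $\Conc\DD\to S$ factors through a lattice.
\item For each partial lattice $P$, every homomorphism $\Conc P\to S$ factors
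through a lattice.
\item For each truncated square $\DD$ of Boolean lattices, every homomorphism
$\Conc\DD\to S$ factors through a partial lattice.
\end{enumerate}
\end{theorem}

We turn to the applications. Theorem~6 of~\cite{W02} represents each \ckcb\
semilattice of size~$\kappa$ by a relatively complemented lattice, and Problem~3
there asks whether the lattice can be taken modular. It can, and one more
cardinal is available. We write $\Idc R$ for the semilattice of finitely
generated two-sided ideals of a ring~$R$.

\begin{theorem}\label{T:Repr}
Let $\kappa$ be an uncountable cardinal and let $S$ be a \ckcb\ \jzs\ with
$|S|\leq\kappa^+$.
\begin{enumerate}
\item For each lattice $K$ with $|K|\leq\kappa$, every homomorphism
$\Conc K\to S$ has a lift into a relatively complemented lattice.
\item $S\cong\Idc R\cong\Conc L$ for a von Neumann regular ring~$R$ and a
relatively complemented modular lattice~$L$ with zero. If $S$ has a largest
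element, then $R$ can be taken unital and $L$ bounded.
\end{enumerate}
\end{theorem}

For $\kappa=\aleph_0$, part~(ii) is the main result of~\cite{W00}. In that case
the bound is optimal, by Wehrung's solution of the Congruence Lattice
Problem~\cite{W07} as sharpened by P.~R\r{u}\v{z}i\v{c}ka~\cite{Ruz}. We extend
their theorem to all regular cardinals.

\begin{theorem}\label{T:NonRepr}
For every infinite regular cardinal $\kappa$, there is a bounded \ckcb\ \jzs\ of
size at most $\kappa^{++}\cdot\kappa^{<\kappa}$ that is not isomorphic to
$\Conc L$ for any lattice~$L$.
\end{theorem}

Problem~3 of~\cite{W02} is printed without a bound on~$|S|$, although its context
indicates $|S|=\kappa$. Theorem~\ref{T:NonRepr} shows that a bound is needed.

By Theorem~\ref{T:Repr}(i), a lattice~$K$ of uncountable size~$\kappa$ has a
relatively complemented congruence-preserving extension as soon as $\Conc K$ is
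\ckcb. For $\kappa=\aleph_0$ the hypothesis always holds, and we meet the
countable case of \cite[Problem~3]{GLW}. The extension is known to exist if
$\Conc K$ is a lattice~\cite{W03}, or if $K$ is a countable directed union of
lattices with \ccb\ congruence semilattices \cite[Corollary~6.5]{W02}.
P.~Gillibert and F.~Wehrung \cite[Chapter~5]{GiWe} found lattices of
size~$\aleph_1$ without any congruence-permutable, congruence-preserving
extension, and they left the countable case open. Recall that relatively
complemented lattices and sectionally complemented lattices are
congruence-permutable.

\begin{theorem}\label{T:Free}
The free lattice on three generators has no congruence-permutable,
congruence-preserving extension.
\end{theorem}

Thus $\aleph_0$ is the only infinite cardinal at which
Theorem~\ref{T:Repr}(i) fails.

\section{Partial lattices and measures}\label{S:Basic}

As in \cite[Section~3]{W02}, a \emph{partial lattice} is a nonempty poset in
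which some of the existing suprema and infima of nonempty finite sets are
declared to be \emph{defined}. Homomorphisms preserve the order and the defined
joins and meets. A \emph{congruence} is a quasi-ordering, containing the order,
in which the defined joins and meets remain suprema and infima. It does no harm
to regard joins and meets of singletons as defined. We write $\Theta^+(x,y)$ for
the least congruence in which $x$ lies below~$y$. For lattices, we identify these
congruences with the usual ones, so that $\Theta^+(x,y)=\Theta(y,x\vee y)$.

\begin{definition}
Let $S$ be a \jzs. An $S$-valued \emph{measure} on a partial lattice~$P$ is a map
$d\colon P\times P\to S$ such that
\begin{enumerate}
\item $d(x,y)=0$ whenever $x\leq y$;
\item $d(x,z)\leq d(x,y)\vee d(y,z)$;
\item $d(\bigvee X,y)=\bigvee_{x\in X}d(x,y)$ and
$d(x,\bigwedge Y)=\bigvee_{y\in Y}d(x,y)$, for all defined joins $\bigvee X$ and
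defined meets $\bigwedge Y$.
\end{enumerate}
\end{definition}

The rule $d(x,y)=\varphi\Theta^+(x,y)$ is a bijection between \jzh s
$\varphi\colon\Conc P\to S$ and measures on~$P$, see \cite[Lemma~3.4]{W02}. So a
homomorphism $\Conc\DD\to S$ is a compatible family of measures. It factors
through~$L$ exactly when these measures are induced, along some $\DD\to L$, by a
single measure on~$L$.

We shall use the following published results.

\begin{proposition}[{\cite[Theorem~C]{W03}}]\label{P:OneDim}
If $K$ is a lattice and $T$ is a distributive lattice with zero, then every
\jzh\ $\Conc K\to T$ has a good lift $K\to L$ with $|L|\leq|K|+|T|+\aleph_0$.
\end{proposition}

\begin{proposition}[{\cite[Lemmas 7.2 and 7.3]{W02}}]\label{P:Kappa}
Let $\kappa$ be uncountable and let $S$ be \ckcb.
\begin{enumerate}
\item If $A$ is a cofinal \jz-subsemilattice of a \jzs~$T$ with $|T|<\kappa$,
then every \jzh\ $A\to S$ extends to~$T$.
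\item If $\DD$ is a truncated square of partial lattices of size less
than~$\kappa$ whose bottom is a lattice, then every homomorphism $\Conc\DD\to S$
factors through a lattice generated by the image of~$\DD$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{L:Conds}
A \jzs\ $S$ satisfies \MID\ if and only if it is \ckcb\ and its nonempty subsets
of size less than~$\kappa$ have meets. It is \ccb\ if and only if it is \ckcb\
for all~$\kappa$.
\end{lemma}

\begin{proof}
Suppose that $\bigwedge Z$ exists. It then witnesses interpolation below~$Z$, and
the interval axiom for~$Z$ says that every lower bound of
$\setm{b\vee z}{z\in Z}$ lies below $b\vee\bigwedge Z$. This proves the first
assertion. Interpolating between~$Z$ and the set of all its lower bounds produces
$\bigwedge Z$. So $S$ is \ckcb\ for all~$\kappa$ if and only if it satisfies
\MID\ for all~$\kappa$, and then it is \ccb. Conversely, a \ccb\ $S$ is a
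distributive lattice. Replacing each $z\in Z$ by $z\wedge z_0$, for a fixed
$z_0\in Z$, reduces \MID\ to a statement about the ideal generated by
$b\vee z_0$.
\end{proof}

\section{Amalgamation over a small bottom}\label{S:Bottom}

We use the amalgamation property of the variety of lattices, due to
B.~J\'onsson~\cite{Jons}: in a pushout of two lattice embeddings, all maps are
embeddings.

\begin{proposition}\label{P:Suff}
Let $S$ satisfy \MID\ and let $\DD$ be a truncated square of lattices with bottom
of size less than~$\kappa$. Then every homomorphism
$\varphi\colon\Conc\DD\to S$ has a good lift.
\end{proposition}

\begin{proof}
For $\kappa=\aleph_0$ this is Theorem~\ref{T:Old}(i), so let $\kappa$ be
uncountable. Write $\DD$ as $P_1\leftarrow K\rightarrow P_2$, and let $d_i$ be
the measure on~$P_i$ given by~$\varphi$. Let $N$, with maps $g_i\colon P_i\to N$,
be the pushout of~$\DD$ in the variety of lattices.

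For $s\in S$, let $P_i^s$ be the quotient of~$P_i$ in which $x\leq y$ holds
exactly when $d_i(x,y)\leq s$. Define $K^s$ in the same way from the common
induced measure on~$K$. Then $K^s$ embeds into both~$P_i^s$. The pushout~$N^s$ of
these embeddings is the quotient of~$N$ by the relations
\begin{equation}\label{Eq:Rel}
g_i(x)\leq g_i(y),\qquad\text{for }i\in\set{1,2}\text{ and }x,y\in P_i
\text{ with }d_i(x,y)\leq s.
\end{equation}
For $u,v\in N$, consider the upper subset
\[
U(u,v)=\setm{s\in S}{u\leq v\text{ holds in }N^s}
\]
of $S$. Since $P_i^s$ embeds into~$N^s$,
\begin{equation}\label{Eq:Trace}
U(g_i(x),g_i(y))=\setm{s\in S}{d_i(x,y)\leq s}.
\end{equation}

\begin{claim}
Each $U(u,v)$ has a nonempty coinitial subset of size less than~$\kappa$.
\end{claim}

\begin{cproof}
Write $u$ and $v$ as lattice polynomials in finitely many elements of the sides.
For large enough~$s$, these elements are all identified in~$N^s$ with the image
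of a fixed element of~$K$. Hence $U(u,v)\neq\es$.

Let $Q_i$ be the sublattice of~$P_i$ generated by the image of~$K$ and those of
the chosen elements that lie in~$P_i$. Let $A$ be the \jz-subsemilattice of~$S$
generated by the values of~$d_i$ on~$Q_i$, for $i\in\set{1,2}$. Then
$|A|\leq|K|+\aleph_0<\kappa$. Form $M$ and $M^s$ from
$Q_1\leftarrow K\rightarrow Q_2$ as we formed $N$ and $N^s$ from~$\DD$, and pick
preimages $u',v'\in M$ of $u,v$.

The natural map $M^s\to N^s$ is an embedding. To see this, amalgamate $M^s$
with~$P_1^s$ over~$Q_1^s$, then amalgamate the result with~$P_2^s$ over~$Q_2^s$.
We get an embedding of~$M^s$ that factors through~$N^s$.

Thus, if $s\in U(u,v)$, then $u'\leq v'$ holds in~$M^s$. This inequality follows
from finitely many relations~\eqref{Eq:Rel} with $x,y\in Q_i$. The join of the
corresponding elements $d_i(x,y)$ belongs to $A\cap U(u,v)$ and lies below~$s$.
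\end{cproof}

So we may put $d(u,v)=\bigwedge U(u,v)$. If upper subsets $U$, $V$ of~$S$ have
nonempty coinitial subsets $U_0$, $V_0$ of size less than~$\kappa$, then
$\setm{s\vee t}{s\in U_0,\ t\in V_0}$ is coinitial in $U\cap V$. Two applications
of \MID\ give $\bigwedge(U\cap V)=\bigwedge U\vee\bigwedge V$. Now $0\in U(u,v)$
whenever $u\leq v$, and
\begin{align*}
U(u,w)&\supseteq U(u,v)\cap U(v,w),\\
U(u\vee v,w)&=U(u,w)\cap U(v,w),\\
U(u,v\wedge w)&=U(u,v)\cap U(u,w).
\end{align*}
Hence $d$ is a measure on~$N$, and it induces $d_1$ and~$d_2$
by~\eqref{Eq:Trace}. By Proposition~\ref{P:OneDim}, the associated map
$\Conc N\to S$ has a good lift. As the image of~$\DD$ generates~$N$, this yields
a good lift of~$\varphi$.
\end{proof}

\section{Necessity in dimension one}\label{S:One}

For sets $I$ and $Z$, let $P_{I,Z}$ consist of distinct elements
\[
o,\ p_0,\ p_1;\qquad x_i\quad(i\in I);\qquad
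m_z,\ k_{z,0},\ k_{z,1}\quad(z\in Z).
\]
Its only strict inequalities are $p_j<k_{z,j}$ and $m_z<k_{z,j}$, for $z\in Z$
and $j<2$. Its only nontrivial defined operations are the meets
$m_z=k_{z,0}\wedge k_{z,1}$.

\begin{lemma}\label{L:PIZ}
Let $S$ be a \jzs\ and let $e\in S$. Let $Z\subseteq S$ and $a_i,b_i\in S$, for
$i\in I$, all lie below~$e$, with $a_i\leq b_i\vee z$ for all $i\in I$ and
$z\in Z$. If every homomorphism $\Conc P_{I,Z}\to S$ factors through a lattice,
then there is $c\leq Z$ such that $a_i\leq b_i\vee c$ for all $i\in I$.
\end{lemma}

\begin{proof}
Put $d(u,v)=0$ if $u\leq v$, put
\begin{gather*}
d(m_z,o)=z,\qquad d(x_i,o)=a_i,\\
d(x_i,p_j)=d(x_i,k_{z,j})=d(x_i,m_z)=b_i,
\end{gather*}
and give all remaining pairs the default value~$e$.

It suffices to check $d(u,w)\leq d(u,v)\vee d(v,w)$ for distinct $u$, $v$, $w$
such that neither $\seq{u,v}$ nor $\seq{v,w}$ is a default pair. Then $v$ is
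some~$p_j$ or some~$m_z$, and $u$ is some~$x_i$. If $w$ is some~$k_{z,j}$, both
sides equal~$b_i$. Otherwise $v=m_z$ and $w=o$, and the inequality reads
$a_i\leq b_i\vee z$. Next, the two sides of
\[
d(u,m_z)=d(u,k_{z,0})\vee d(u,k_{z,1})
\]
equal $0$ for $u=m_z$, they equal $b_i$ for $u=x_i$, and they equal $e$ for all
other~$u$. Thus $d$ is a measure.

By assumption, $d$ is induced by a measure on a lattice, for which we keep the
same notation. In that lattice we can form $c=d(p_0\wedge p_1,o)$. From
$p_0\wedge p_1\leq k_{z,0}\wedge k_{z,1}=m_z$ we get $c\leq z$. Moreover,
\[
a_i=d(x_i,o)\leq d(x_i,p_0\wedge p_1)\vee c=b_i\vee c.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:Nec1}
Condition \textup{(iii)} of Theorem~\textup{\ref{T:Small}} implies that $S$ is
\ckcb.
\end{proposition}

\begin{proof}
We only have to reduce both axioms to bounded data. Let $X$, $Z$ be nonempty
subsets of~$S$ of size less than~$\kappa$.

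Suppose that $a\leq b\vee z$ for all $z\in Z$. For each~$z$, Lemma~\ref{L:PIZ},
applied to the single pair $\seq{a,b}$ and the set $\set{a,z}$, gives
$z'\leq a,z$ with $a\leq b\vee z'$. Now apply the lemma to $\setm{z'}{z\in Z}$,
with $e=a\vee b$.

Suppose that $X\leq Z$, and fix $z_0\in Z$. For each $z\in Z$, the lemma, applied
to the pairs $\seq{x,0}$ for $x\in X$ and the set $\set{z_0,z}$, gives $z'$ with
$X\leq z'\leq z_0,z$. Apply it again to $\setm{z'}{z\in Z}$, with $e=z_0$.
\end{proof}

\section{Necessity in dimension two}\label{S:Two}

Fix a \jzs\ $S$ and an infinite cardinal~$\kappa$. Let $P$ and $Q$ be Boolean
algebras with a common subalgebra~$K$. Suppose given \jzh s from $P$ and from~$Q$
to~$S$ that agree on~$K$; we denote both by~$m$. The measures
$\seq{x,y}\mapsto m(x\sd y)$ define a homomorphism to~$S$ from the image under
$\Conc$ of $P\leftarrow K\rightarrow Q$. If it factors through a partial lattice,
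with measure~$d$, we put
\[
\beta(p,q)=d(p,\neg q),\qquad\text{for }p\in P\text{ and }q\in Q.
\]
Then $\beta$ preserves binary joins in each variable. For $k\in K$ we have
$\beta(p,k)=m(p\wedge k)$ and $\beta(k,q)=m(k\wedge q)$. Since
$\beta(p,q)\leq\beta(p\wedge k,1)\vee\beta(\neg k,q)$, we obtain
\begin{equation}\label{Eq:Beta}
\beta(p,q)\leq m(p\wedge k)\vee m(q\sd k),\qquad\text{for all }k\in K.
\end{equation}
In particular, $\beta(p,q)\leq m(p),m(q)$.

Our algebras will be fields of subsets of a set whose points carry \emph{weights}
in~$S$. Call a subset~$x$ \emph{admissible} if the weights of its points generate
a principal ideal of~$S$, and let $m(x)$ be the generator, with $m(\es)=0$. A
union of two admissible sets is admissible, and $m(x\cup y)=m(x)\vee m(y)$.

In the next three lemmas we are given an ordinal $\lambda$ with
$0<\lambda<\kappa$, a weakly decreasing sequence $(z_\eta)_{\eta<\lambda}$
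in~$S$, and $e\in S$. Let $\Int\lambda$ be the field of subsets of~$\lambda$
generated by the sets $[\eta,\lambda)$, for $\eta<\lambda$. It has fewer
than~$\kappa$ elements. Call $x\in\Int\lambda$ \emph{large} if it contains one of
these generators; the large sets form an ultrafilter.

Give $\eta<\lambda$ the weight~$z_\eta$, give a new point~$\infty$ the
weight~$e$, and put
\[
Q_\lambda=\setm{q\subseteq\lambda\cup\set\infty}{q\cap\lambda\in\Int\lambda}.
\]
Let $K_\lambda\cong\Int\lambda$ be its subalgebra generated by the sets
$k_\eta=[\eta,\lambda)\cup\set\infty$. On the element of~$K_\lambda$ that
corresponds to a nonempty $x\in\Int\lambda$, the map~$m$ takes the value
$z_{\min x}\vee e$ if $x$ is large, and $z_{\min x}$ otherwise. When
$K=K_\lambda$ and $Q=Q_\lambda$, the maps $\sigma(p)=\beta(p,\lambda)$ and
$\tau(p)=\beta(p,\set\infty)$ are order-preserving on~$P$. From
$\beta(p,1)=m(p)$ and~\eqref{Eq:Beta} we get
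\begin{equation}\label{Eq:ST}
\begin{gathered}
m(p)=\sigma(p)\vee\tau(p),\qquad\sigma(p)\leq m(p\sd k_\eta)\vee z_\eta,\\
\tau(p)\leq e,\qquad\tau(p)\leq m(p\wedge k_\eta).
\end{gathered}
\end{equation}

\begin{lemma}\label{L:Interval}
Assume Theorem~\textup{\ref{T:Small}(iv)}. If $a\leq e\vee z_\eta$ for all
$\eta<\lambda$, then there is $c\leq a$ such that $a\leq e\vee c$ and
$c\leq z_\eta$ for all $\eta<\lambda$.
\end{lemma}

\begin{proof}
Add a point $*$ of weight~$a$, and let $P$ consist of all
$p\subseteq\lambda\cup\set{\infty,*}$ with $p\cap\lambda\in\Int\lambda$. Embed
$K_\lambda$ into~$P$ by $k_\eta\mapsto k_\eta\cup\set{*}$. This preserves~$m$,
because $a\leq e\vee z_\eta$ for all~$\eta$. Apply the assumption to
$P\leftarrow K_\lambda\rightarrow Q_\lambda$. By~\eqref{Eq:ST}, the element
$c=\sigma(\set{*})$ is as required.
\end{proof}

The next construction is a variant of the one behind
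\cite[Proposition~9.4]{W02}.

\begin{lemma}\label{L:Interp}
Assume Theorem~\textup{\ref{T:Small}(iv)}. If $X\subseteq S$, $|X|<\kappa$, and
$X\leq e,z_\eta$ for all $\eta<\lambda$, then there is $c$ such that
$X\leq c\leq e,z_\eta$ for all $\eta<\lambda$.
\end{lemma}

\begin{proof}
We work in the disjoint union $X\sqcup\lambda\sqcup\set\infty$, where $x\in X$
has weight~$x$. A subset is admissible if it has finite intersection with~$X$ or
is not contained in~$X$. Let $K$ be the field consisting of the sets $F\cup y$,
with $F\subseteq X$ finite and $y\in\Int\lambda$ not large, and of their
complements. Put $p=X\cup\set\infty$ and $q=X\cup\lambda$. Let $P$ and $Q$ be the
fields generated by $K\cup\set p$ and $K\cup\set q$, respectively. For $k\in K$,
the sets $k\cap p$, $k\sd p$, $k\cap q$, $k\sd q$ are admissible by the criterion
above. Hence so are all members of $P$ and~$Q$.

Put $c=\beta(p,q)$. For $x\in X$ we have $c\geq\beta(\set x,\set x)=x$. Also
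$c\leq m(p)=e$, and \eqref{Eq:Beta} with $k=[0,\eta)$ gives $c\leq z_\eta$.
\end{proof}

To produce meets we need a large side. The diagonal argument below is inspired by
\cite[Lemma~1.1]{TuWe}, which deals with meets of two elements.

\begin{lemma}\label{L:Meet}
Assume Theorem~\textup{\ref{T:Bottom}(iii)}. Then
$\set e\cup\setm{z_\eta}{\eta<\lambda}$ has a meet in~$S$.
\end{lemma}

\begin{proof}
Let $X$ be the ideal of all lower bounds of this set, and suppose that $X$ has no
largest element. Let $H$ be the set of all maps $X\to X$, and put
$H'=H\sqcup\set{*}$. We assign weights on $(X\sqcup\lambda)\times H'$ by
\[
\seq{u,h}\mapsto h(u),\qquad\seq{u,*}\mapsto e,\qquad
\seq{\eta,h'}\mapsto z_\eta,
\]
for $u\in X$, $h\in H$, $\eta<\lambda$, and $h'\in H'$. Let $P$ be the field of
all finite unions of rectangles $C\times D$ such that
\begin{itemize}
\item $C\cap\lambda\in\Int\lambda$, and $C\cap X$ is cofinite in~$X$ if
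$C\cap\lambda$ is large, finite otherwise;
\item $D$ is a finite subset of~$H$, or the complement in~$H'$ of such a set.
\end{itemize}
Every nonempty rectangle of this kind is admissible. Indeed, if $C$
meets~$\lambda$, then the weight $z_{\min(C\cap\lambda)}$ occurs and lies above
all other occurring weights, except possibly~$e$. If $C$ misses~$\lambda$, then
either the rectangle is finite or $e$ is its largest weight.

Embed $K_\lambda$ into~$P$ by $k_\eta\mapsto(X\cup[\eta,\lambda))\times H'$. This
preserves~$m$, so the assumption provides $\sigma$ and~$\tau$ as
in~\eqref{Eq:ST}. The row $r_u=\set u\times H'$, for $u\in X$, is contained in
every~$k_\eta$, and $m(r_u)=e$. Thus $\sigma(r_u)\in X$. The column
$c_h=(X\sqcup\lambda)\times\set h$, for $h\in H$, satisfies
$m(c_h\cap k_\eta)=z_\eta$. Thus $\tau(c_h)\in X$.

Choose $h\in H$ such that $h(u)>u\vee\sigma(r_u)$ for all $u\in X$. For
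$u=\tau(c_h)$ we obtain
\[
h(u)=m(r_u\cap c_h)\leq\sigma(r_u)\vee\tau(c_h)=\sigma(r_u)\vee u,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{P:Nec2}
Condition \textup{(iv)} of Theorem~\textup{\ref{T:Small}} implies that $S$ is
\ckcb. Condition \textup{(iii)} of Theorem~\textup{\ref{T:Bottom}} implies \MID.
\end{proposition}

\begin{proof}
Let $Z=\setm{y_\eta}{\eta<\delta}\subseteq S$, where $0<\delta<\kappa$. Three
times, we construct a weakly decreasing sequence $(c_\eta)_{\eta\leq\delta}$ with
$c_{\eta+1}\leq y_\eta$; the element sought is~$c_\delta$. At a successor step
$\eta+1$, we apply one of the lemmas to the one-term sequence $z_0=y_\eta$. At a
limit step~$\lambda$, we apply it to $(c_\eta)_{\eta<\lambda}$.

For the interval axiom, start with $c_0=a$ and maintain $a\leq b\vee c_\eta$ by
Lemma~\ref{L:Interval} with $e=b$. At successor steps, $c_\eta$ plays the role
of~$a$.

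For interpolation, start with $c_0=y_0$ and maintain $X\leq c_\eta$ by
Lemma~\ref{L:Interp}, with $e=c_\eta$ at successor steps and $e=c_0$ at limit
steps. This proves the first assertion.

Under Theorem~\ref{T:Bottom}(iii), Lemma~\ref{L:Meet} with the same choices
of~$e$ gives $c_\eta=\bigwedge(\set{y_0}\cup\setm{y_\xi}{\xi<\eta})$. So
$\bigwedge Z$ exists. The first assertion and Lemma~\ref{L:Conds} now yield \MID.
\end{proof}

\begin{proof}[Proof of Theorems \textup{\ref{T:Main}}, \textup{\ref{T:Bottom}},
and \textup{\ref{T:Small}}]
Theorem~\ref{T:Bottom} follows from Propositions \ref{P:Suff} and~\ref{P:Nec2}.

In Theorem~\ref{T:Small}, (i)$\Rightarrow$(ii) is Proposition~\ref{P:Kappa}(ii)
if $\kappa$ is uncountable. If $\kappa=\aleph_0$, the range of the given
homomorphism is a finite subset of a distributive \jzs. It is therefore contained
in a finite distributive \jz-subsemilattice, see~\cite{Pudl}, to which
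Theorem~\ref{T:Old}(ii) applies. Clearly (ii) implies~(iv). It also
implies~(iii): take two equal sides and a one-element bottom. Propositions
\ref{P:Nec1} and~\ref{P:Nec2} give the remaining implications.

In Theorem~\ref{T:Main}, (i) implies (ii) and~(iii) by Theorem~\ref{T:Old}, and
(ii) implies~(iv). Each of (iii) and~(iv) implies~(i), by Theorem~\ref{T:Small}
and Lemma~\ref{L:Conds}.
\end{proof}

\section{Representation in size $\kappa^+$}\label{S:Repr}

Fix an uncountable cardinal~$\kappa$ and a \ckcb\ \jzs~$S$. We treat two
categories at once. Their \emph{objects} are pairs $\seq{X,\varphi_X}$, where
$\varphi_X\colon\Conc X\to S$ is a \jzh, of the following kinds.
\begin{itemize}
\item[(L)] $X$ is a lattice.
\item[(R)] $X$ is a unital regular $\mathbb{Q}$-algebra, so that
$\Conc X=\Idc X$. Here we assume that $S$ has a largest element $1\neq0$, and we
require that $\varphi_X(X)=1$.
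\end{itemize}
A \emph{morphism} is a homomorphism $f\colon X\to Y$, unital in case~(R), with
$\varphi_Y\circ\Conc f=\varphi_X$. Both categories have direct limits, since
$\Conc$ preserves them.

\begin{definition}
For $s\in S$, a morphism $f\colon X\to Y$ is an \emph{$s$-correction} if
\begin{enumerate}
\item $s$ is in the range of $\varphi_Y$;
\item $\Conc f$ identifies any two elements identified by $\varphi_X$;
\item in case (L), the lattice $Y$ is relatively complemented.
\end{enumerate}
\end{definition}

For rings we need a consequence of P.\,M. Cohn's amalgamation
theorem~\cite{Cohn}, recorded in \cite[Lemma~3.2]{W00}. Two unital algebras over
a field, with a common unital regular subalgebra, can be amalgamated by unital
embeddings into a nonzero regular algebra~$E$ all of whose nonzero principal
right ideals are isomorphic to~$E$. In such an algebra, every $y\neq0$ satisfies
$y'yy''=1$ for some $y'$ and~$y''$.

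\begin{lemma}\label{L:SmallCorr}
Let $\aleph_0\leq\lambda<\kappa$ be a cardinal and let $s\in S$. Any two
morphisms $X_1\leftarrow X_0\rightarrow X_2$ between objects of size at
most~$\lambda$ can be completed to a commutative square by morphisms
$X_1\rightarrow Y\leftarrow X_2$, where $|Y|\leq\lambda$ and $X_1\to Y$ is an
$s$-correction.
\end{lemma}

\begin{proof}
In case (L), first complete the square by an object~$N$ of size at
most~$\lambda$, using Proposition~\ref{P:Kappa}(ii). Let $A$ be the
\jz-subsemilattice of~$S$ generated by~$s$, the ranges of the
maps~$\varphi_{X_i}$, and in case~(L) the range of~$\varphi_N$. Then
$|A|\leq\lambda$. Let $\JJ$ be the set of proper ideals of~$A$. The map
\[
\iota(a)=\setm{J\in\JJ}{a\notin J}
\]
is a \jz-embedding of~$A$ into the powerset of~$\JJ$. We shall find
\begin{itemize}
\item a lattice $T$ of subsets of~$\JJ$ that contains $\iota[A]$ as a cofinal
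subset,
\item a relatively complemented lattice, or a unital regular algebra, $Y$ of size
at most~$\lambda$, with homomorphisms $g_i\colon X_i\to Y$ completing the square,
and
\item an isomorphism $\eps\colon\Conc Y\to T$ such that
$\eps\circ\Conc g_i=\iota\circ\varphi_{X_i}$.
\end{itemize}
This suffices. Indeed, Proposition~\ref{P:Kappa}(i) then gives a \jzh\
$r\colon T\to S$ with $r\iota(a)=a$ for all $a\in A$, and we put
$\varphi_Y=r\circ\eps$.

In case (L), let $T$ be the lattice of sets generated by~$\iota[A]$, and apply
Proposition~\ref{P:OneDim} to $\iota\circ\varphi_N$.

In case (R), for $J\in\JJ$ and $i<3$, the set
$I_{i,J}=\setm{x\in X_i}{\varphi_{X_i}(X_ixX_i)\in J}$ is a proper ideal
of~$X_i$, whose preimage in~$X_0$ is~$I_{0,J}$. Amalgamate $X_1/I_{1,J}$ and
$X_2/I_{2,J}$ over $X_0/I_{0,J}$ into an algebra~$E_J$ as described before the
lemma. Let $g_i\colon X_i\to E=\prod_{J\in\JJ}E_J$ be the resulting maps. For
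$y\in E$, put $D(y)=\setm{J}{y_J\neq0}$. Then
\[
D(g_i(x))=\iota\varphi_{X_i}(X_ixX_i),\qquad\text{for all }x\in X_i.
\]
Denote by $1_D\in E$ the characteristic function of $D\subseteq\JJ$. Choose a
subalgebra~$Y$ of~$E$, of size at most~$\lambda$, that contains the ranges of
the~$g_i$ and all $1_{\iota(a)}$, and that contains with each element~$y$ a
quasi-inverse of~$y$, the element $1_{D(y)}$, and elements $y'$, $y''$ such that
$y'yy''=1_{D(y)}$. Then $Y$ is regular and $YyY=Y1_{D(y)}$ for all $y\in Y$.
Hence $D\mapsto Y1_D$ is an isomorphism from $T=\setm{D}{1_D\in Y}$ onto
$\Idc Y$; let $\eps$ be its inverse. Finally, $\iota[A]$ is cofinal in~$T$
because $\iota(1)=\JJ$.
\end{proof}

The extra cardinal comes from the next lemma, in which the object is allowed to
have size~$\kappa$.

\begin{lemma}\label{L:Corr}
For every $s\in S$, every object $X$ of size at most~$\kappa$ has an
$s$-correction $X\to Y$ with $|Y|\leq\kappa$.
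\end{lemma}

\begin{proof}
Write $X$ as the union of a continuous increasing chain $(X_\xi)_{\xi<\kappa}$ of
sublattices, or unital regular subalgebras, with $|X_\xi|\leq|\xi|+\aleph_0$.
They are objects, with the induced maps to~$S$. Note that
$|\xi|+\aleph_0<\kappa$, because $\kappa$ is uncountable.

We build a direct system $(Y_\xi)_{\xi<\kappa}$ with
$|Y_\xi|\leq|\xi|+\aleph_0$, together with compatible morphisms $X_\xi\to Y_\xi$.
Put $Y_0=X_0$, and take direct limits at limit steps. To obtain $Y_{\xi+1}$,
apply Lemma~\ref{L:SmallCorr} to $X_{\xi+1}\leftarrow X_\xi\rightarrow Y_\xi$, so
that $X_{\xi+1}\to Y_{\xi+1}$ is an $s$-correction.

Let $X\to Y$ be the direct limit. Any two compact congruences of~$X$ with the
same image in~$S$ come from some~$X_{\xi+1}$, so they are identified in
$\Conc Y_{\xi+1}$, hence in $\Conc Y$. The other two conditions pass to the
direct limit as well.
\end{proof}

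\begin{proof}[Proof of Theorem~\textup{\ref{T:Repr}}]
Write $S=\setm{s_\xi}{\xi<\kappa^+}$, and let $Z_0$ be an object of size at
most~$\kappa$. Using Lemma~\ref{L:Corr}, and direct limits at limit steps, form a
direct system $(Z_\xi)_{\xi<\kappa^+}$ of objects of size at most~$\kappa$ in
which $Z_\xi\to Z_{\xi+1}$ is an $s_\xi$-correction. For its direct limit~$Z$,
the map $\varphi_Z$ is surjective and one-to-one. In case~(L), $Z$ is relatively
complemented. Taking $Z_0=K$ proves~(i).

For (ii), we may assume that $S\neq\set0$. If $S$ has a largest element, start
from $Z_0=\mathbb{Q}$ in case~(R), and put $R=Z$. Otherwise adjoin a new largest
element~$1$. Both axioms are immediately inherited by $S\cup\set1$, so we get an
isomorphism $\varphi_Z\colon\Idc Z\to S\cup\set1$. The ideal
$R=\setm{x\in Z}{\varphi_Z(ZxZ)\neq1}$ is a regular ring, whose ideals are the
ideals of~$Z$ contained in it. Thus $\Idc R\cong S$.

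In both cases, the principal right ideals of~$R$ form a relatively complemented
modular lattice~$L$ with zero, which is bounded if $R$ is unital, and
$\Conc L\cong\Idc R$ by \cite[Theorem~4.3]{W99}.
\end{proof}

\section{The semilattices $G_\kappa$}\label{S:NonRepr}

The proof of Theorem~\ref{T:NonRepr} follows the method of evaporation and
erosion introduced in~\cite{W07} and refined in~\cite{Ruz}. The Evaporation Lemma
of~\cite{W07} is proved from a normal form in free distributive extensions. Our
extensions are infinitary, and we argue instead by gluing homomorphisms into
$\two=\set{0,1}$.

Fix an infinite regular cardinal~$\kappa$ and put $\Omega=\kappa^{++}$. For
$\nu\leq\kappa$, we define a \jzs\ $G_\nu$ by a set~$\Gamma_\nu$ of generators
and a set of relations. Each generator will have a \emph{support}, a subset
of~$\Omega$ of size less than~$\kappa$.

The set $\Gamma_0$ consists of~$1$, with empty support, and of $a_0^\xi$,
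$a_1^\xi$, with support~$\set\xi$, for $\xi\in\Omega$. The relations are
$a_0^\xi\vee a_1^\xi=1$. To pass from $\nu$ to $\nu+1$, consider all pairs
$\pi=\seq{E,Z}$, where $E\subseteq G_\nu^2$ and $\es\neq Z\subseteq G_\nu$ have
size less than~$\kappa$, and $a\leq b\vee z$ for all $\seq{a,b}\in E$ and
$z\in Z$. For each of them, add a new generator~$c_\pi$ and the relations
\begin{equation}\label{Eq:Cpi}
c_\pi\leq z\quad(z\in Z),\qquad a\leq b\vee c_\pi\quad(\seq{a,b}\in E).
\end{equation}
Here each element of~$G_\nu$ is written in a fixed way as a finite join of
generators from~$\Gamma_\nu$. The support of~$c_\pi$ is the union of the supports
of the generators so used in~\eqref{Eq:Cpi}. At limit steps, take unions of
generators and relations.

Every \jzh\ $h\colon G_\nu\to\two$ extends to~$G_{\nu+1}$ by
\begin{equation}\label{Eq:Min}
h(c_\pi)=\min\setm{h(z)}{z\in Z},
\end{equation}
and so, by iteration, to~$G_\kappa$. As such maps separate points, each $G_\nu$
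embeds into~$G_\kappa$. The elements of~$\Gamma_0$ are nonzero, and $1$ is the
largest element of~$G_\kappa$. By regularity, each subset of~$G_\kappa$ of size
less than~$\kappa$ lies in some $G_\nu$ with $\nu<\kappa$. Hence $G_\kappa$ is
\ckcb. The cardinal
$\theta=(\kappa^{++})^{<\kappa}=\kappa^{++}\cdot\kappa^{<\kappa}$ satisfies
$\theta^{<\kappa}=\theta$, so $|G_\kappa|\leq\theta$.

Say that $s\in G_\kappa$ \emph{avoids} $A\subseteq\Omega$ if $s$ is a finite join
of generators whose supports miss~$A$. For each~$s$, fix a set $\supp s$, of size
less than~$\kappa$, such that $s$ avoids its complement.

\begin{lemma}\label{L:Glue}
Let $h^0\colon G_0\to\two$ and $h_t\colon G_\kappa\to\two$, for $t\in T$, be
\jzh s, and let $A_t\subseteq\Omega$. Suppose that, for all $t,t'\in T$,
\begin{enumerate}
\item $h_t$ and $h_{t'}$ agree on all generators whose support misses
$A_t\cup A_{t'}$;
\item $h_t$ and $h^0$ agree on all generators in~$\Gamma_0$ whose support
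misses~$A_t$.
\end{enumerate}
Then $h^0$ extends to a \jzh\ $h\colon G_\kappa\to\two$ that agrees with
each~$h_t$ on all elements avoiding~$A_t$.
\end{lemma}

\begin{proof}
We define $h$ on $\Gamma_\nu$ by induction on~$\nu$. If the support of a new
generator~$c_\pi$ misses some~$A_t$, put $h(c_\pi)=h_t(c_\pi)$; by~(i), this does
not depend on~$t$. Then $h$ and $h_t$ agree on all generators
in~\eqref{Eq:Cpi}, so $h$ respects these relations. For the other new generators,
use~\eqref{Eq:Min}.
\end{proof}

For finite $A\subseteq\Omega$ and $i<2$, put $a_i^A=\bigvee_{\xi\in A}a_i^\xi$.

\begin{lemma}\label{L:Evap}
Let $A_0$, $A_1$, $\set\delta$ be pairwise disjoint finite subsets of~$\Omega$,
and let $i<2$. For $j<2$, let $e_j\in G_\kappa$ avoid $A_{1-j}$ and satisfy
$e_j\leq a_j^\delta,a_i^{A_j}$. If $s\leq e_0\vee e_1$ and $s$
avoids~$\set\delta$, then $s=0$.
\end{lemma}

\begin{proof}
Let $\chi\colon G_\kappa\to\two$ be the \jzh\ that vanishes only at~$0$. We first
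note that, for finite~$A$ and $l<2$,
\begin{equation}\label{Eq:Zero}
\text{if }x\text{ avoids }A\text{ and }x\leq a_l^A,\text{ then }x=0.
\end{equation}
Indeed, apply Lemma~\ref{L:Glue} to the single pair $\seq{\chi,A}$, with $h^0$
sending the $a_l^\xi$, for $\xi\in A$, to~$0$ and the rest of~$\Gamma_0$ to~$1$.
We get $\chi(x)=h(x)\leq h(a_l^A)=0$.

Let $h_j\colon G_\kappa\to\two$ vanish exactly on the common lower bounds of
$a_j^\delta$ and~$a_i^{A_j}$. By~\eqref{Eq:Zero}, $h_j$ agrees with~$\chi$ on
every element that avoids $\set\delta$ or avoids~$A_j$, in particular
on~$\Gamma_0$. So Lemma~\ref{L:Glue} applies to the pairs $\seq{h_0,A_1}$,
$\seq{h_1,A_0}$, $\seq{\chi,\set\delta}$, with $h^0$ the restriction of~$\chi$.
It gives
\[
\chi(s)=h(s)\leq h(e_0)\vee h(e_1)=h_0(e_0)\vee h_1(e_1)=0.\qedhere
\]
\end{proof}

We also need C.~Kuratowski's free set theorem~\cite{Kura}, in this form: if
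$\Phi$ assigns to each two-element subset of~$\kappa^{++}$ a subset of size less
than~$\kappa$, then there are distinct $t_0$, $t_1$, $t_2$, none of which belongs
to the value of~$\Phi$ at the other two. For the proof, take disjoint sets $X_0$,
$X_1$ of sizes $\kappa$, $\kappa^+$. Choose $t_2$ outside $X_0\cup X_1$ and all
$\Phi\set{t,t'}$ with $t\in X_0$ and $t'\in X_1$. Then choose $t_1\in X_1$
outside all $\Phi\set{t,t_2}$ with $t\in X_0$, and finally
$t_0\in X_0\sd\Phi\set{t_1,t_2}$.

\begin{proof}[Proof of Theorem~\textup{\ref{T:NonRepr}}]
Suppose that $\Conc L\cong G_\kappa$, and let $d$ be the corresponding measure
on~$L$. Thus $d(x,y)=0$ only if $x\leq y$. The largest congruence of~$L$ is
compact, so $d(v,u)=1$ for some $u<v$. Let $\eps(i)\in\set{0,1}$ be the parity
of~$i$. Since $a_0^\xi\vee a_1^\xi=1$, there is for each $\xi\in\Omega$ a chain
\[
u=z_0^\xi\leq z_1^\xi\leq\dots\leq z_n^\xi=v,\qquad\text{with }
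d(z_{i+1}^\xi,z_i^\xi)\leq a_{\eps(i)}^\xi\text{ for }i<n.
\]
The length $n$ is constant on a set $\Omega'\subseteq\Omega$ of
size~$\kappa^{++}$. For nonempty finite $F\subseteq\Omega'$, put
$z_r^F=\bigvee_{\xi\in F}z_r^\xi$. We prove, by downward induction on $r\leq n$,
that
\begin{quote}
every $X\subseteq\Omega'$ of size $\kappa^{++}$ has a nonempty finite subset~$F$
such that $z_r^F=v$.
\end{quote}
This is trivial for $r=n$. For $r=0$ it gives $u=v$, a contradiction.

Assume the statement for $r+1$. Splitting $X$ into $\kappa^{++}$ sets of
size~$\kappa^{++}$, we find pairwise disjoint nonempty finite sets
$F_t\subseteq X$, for $t<\kappa^{++}$, such that $z_{r+1}^{F_t}=v$. Pick
$\delta_t\in F_t$ and put $x_t=z_r^{F_t}$. Then
$d(v,x_t)\leq a_{\eps(r)}^{F_t}$. For $t\neq t'$ and $j<2$, put
\[
e_j(t,t')=\bigvee\setm{d(z_{i+1}^{\delta_{t'}}\vee x_t,\
z_i^{\delta_{t'}}\vee x_t)}{i<n,\ \eps(i)=j}.
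\]
Each term lies below $d(z_{i+1}^{\delta_{t'}},z_i^{\delta_{t'}})$, and its two
arguments belong to $[x_t,v]$. Hence
\[
e_j(t,t')\leq a_j^{\delta_{t'}},\ a_{\eps(r)}^{F_t}.
\]
Let $\Phi\set{t,t'}$ consist of all $t''$ such that $F_{t''}$ meets $\supp s$ for
some~$s$ among $e_j(t,t')$, $e_j(t',t)$ $(j<2)$, and $d(v,x_t\vee x_{t'})$. This
set has size less than~$\kappa$. Take $t_0$, $t_1$, $t_2$ as in the free set
theorem. Joining the chain $(z_i^{\delta_{t_2}})_{i\leq n}$ with
$x_{t_0}\vee x_{t_1}$ gives
\[
d(v,x_{t_0}\vee x_{t_1})\leq e_0(t_0,t_2)\vee e_1(t_1,t_2).
\]
The left side avoids $\set{\delta_{t_2}}$, and $e_j(t_j,t_2)$
avoids~$F_{t_{1-j}}$. By Lemma~\ref{L:Evap}, the left side is zero. So
$F=F_{t_0}\cup F_{t_1}$ satisfies $z_r^F=v$.
\end{proof}

\section{The free lattice on three generators}\label{S:Free}

A triple $\seq{s_1,s_2,s_3}$ in a lattice is \emph{balanced} if
$s_1\wedge s_2=s_1\wedge s_3=s_2\wedge s_3$. Let $F$ be the free lattice on $x$,
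$y$, $z$. We use the classical sequence, studied for instance in~\cite{GrWe},
given by $\seq{x_0,y_0,z_0}=\seq{x,y,z}$ and
\begin{gather*}
x_{n+1}=x_n\vee(y_n\wedge z_n),\qquad y_{n+1}=y_n\vee(x_n\wedge z_n),\\
z_{n+1}=z_n\vee(x_n\wedge y_n).
\end{gather*}
In any lattice, the fixed points of this iteration are the balanced triples. The
finitely many equations that describe a fixed point impose infinitely many
inequalities on the iterates. T.~Kowalski and G.~Metcalfe~\cite{KoMe} use this
phenomenon to disprove coherence of various varieties. Here, permutability will
supply the fixed point.

Let $A$ be the set of all pairs $\seq{n,T}$, with $n\leq\omega$ and
$T\subseteq\set{0,1}$, such that either $n=\omega$ or
$T\subseteq\set{n\bmod2}$. Ordered componentwise, $A$ is a lattice, a version of
the well-known herringbone. Its meets are componentwise. The join of $\seq{n,T}$
and $\seq{n',T'}$ is $\seq{l,T\cup T'}$, where $l\geq n,n'$ is least such that
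this pair belongs to~$A$. Note that $l=\omega$ only if $n=\omega$, or
$n'=\omega$, or $T\cup T'=\set{0,1}$.

Let $M_3$ be the five-element lattice with atoms $p$, $q$, $r$. Let $M$ consist
of all $\seq{n,T,v}\in A\times M_3$ such that
\[
0\in T\Rightarrow p\leq v,\qquad1\in T\Rightarrow q\leq v,\qquad
n=\omega\Rightarrow r\leq v.
\]
This set is clearly closed under meets. It is closed under joins by the
description above, since $r\leq p\vee q$. Define a lattice homomorphism
$\pi\colon F\to M$ by
\[
\pi(x)=\seq{0,\set0,p},\qquad\pi(y)=\seq{1,\set1,q},\qquad
\pi(z)=\seq{\omega,\es,r}.
\]

\begin{lemma}\label{L:NoBal}
There is no balanced triple $\seq{s_1,s_2,\pi(z)}$ in~$M$ with $s_1\geq\pi(x)$
and $s_2\geq\pi(y)$.
\end{lemma}

\begin{proof}
Suppose otherwise, and write $s_i=\seq{n_i,T_i,v_i}$. From
$s_1\wedge\pi(z)=s_2\wedge\pi(z)$ we get $n_1=n_2$. Since $0\in T_1$ and
$1\in T_2$, a finite common value would be both even and odd. Hence
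$n_1=n_2=\omega$, so $v_1\geq p\vee r=1$ and $v_2\geq q\vee r=1$. This
contradicts $s_1\wedge s_2\leq\pi(z)$.
\end{proof}

\begin{lemma}\label{L:NoCompact}
No compact congruence $\gamma\subseteq\ker\pi$ of~$F$ identifies all the~$z_n$
with~$z$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ does, and choose finitely many pairs of terms that
generate~$\gamma$. Let $Q$ be the meet-subsemilattice of~$M$ generated by the
images under~$\pi$ of all their subterms and of $x$, $y$, $z$, $x\vee y\vee z$.
It is finite and has a largest element, so it is a lattice. Its meets are those
of~$M$, and its join of two elements agrees with their join in~$M$ whenever the
latter belongs to~$Q$.

Let $\rho\colon F\to Q$ be the lattice homomorphism that agrees with~$\pi$ on
$x$, $y$, $z$. By induction, $\rho$ agrees with~$\pi$ on all the chosen subterms.
Hence $\gamma\subseteq\ker\rho$, so $\rho(z_n)=\pi(z)$ for all~$n$. As $Q$ is
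finite, the increasing sequence $\seq{\rho(x_n),\rho(y_n),\rho(z_n)}$ is
eventually constant. Its final value is balanced in~$Q$, hence in~$M$. This
contradicts Lemma~\ref{L:NoBal}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Free}}]
Let $\alpha$ and $\beta$ be the kernels of the components $F\to A$ and
$F\to M_3$ of~$\pi$. Then $\alpha\cap\beta=\ker\pi$. The second component is onto
and $M_3$ is simple, so $\beta$ is a maximal congruence. The elements
$(x\vee z)\wedge(y\vee z)$ and $z$ are congruent modulo~$\alpha$, because
$\seq{\omega,\set0}\wedge\seq{\omega,\set1}=\seq{\omega,\es}$. They are not
congruent modulo~$\beta$. Therefore $\alpha\vee\beta$ is the largest congruence
of~$F$.

Suppose that $L$ is a congruence-permutable, congruence-preserving extension
of~$F$. Restriction is then a lattice isomorphism $\Con L\to\Con F$. Let
$\ol\alpha$ and $\ol\beta$ be the extensions of $\alpha$ and~$\beta$. By
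permutability, there is $w\in L$ such that
\[
w\equiv z\pmod{\ol\alpha},\qquad w\equiv x\wedge y\wedge z\pmod{\ol\beta}.
\]
Put $s_1=x\vee w$ and $s_2=y\vee w$. The triple $\seq{s_1,s_2,z}$ is congruent to
$\seq{x\vee z,y\vee z,z}$ modulo~$\ol\alpha$, and to $\seq{x,y,z}$
modulo~$\ol\beta$. So it is balanced in both quotients, and the compact
congruence
\[
\ol\gamma=\Theta_L(s_1\wedge s_2,s_1\wedge z)\vee
\Theta_L(s_1\wedge s_2,s_2\wedge z)
\]
is contained in $\ol\alpha\cap\ol\beta$. Its restriction~$\gamma$ to~$F$ is thus
a compact congruence contained in $\ker\pi$.

In $L/\ol\gamma$, the triple $\seq{s_1,s_2,z}$ is balanced and lies above
$\seq{x,y,z}$. By induction, it lies above every $\seq{x_n,y_n,z_n}$. Since
$z\leq z_n$, we conclude that $\gamma$ identifies all the~$z_n$ with~$z$. This
contradicts Lemma~\ref{L:NoCompact}.
\end{proof}

The existence of a congruence-permutable, congruence-preserving extension passes
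to quotients. So Theorem~\ref{T:Free} holds for every free lattice on at least
three generators. Three cannot be lowered, as a lattice with two generators is
Boolean.

\section{Open problems}

Theorem~\ref{T:Free} rules out relatively complemented lifts in the countable
case, but its proof needs permutability. It does not decide the following
question of T\r{u}ma and Wehrung \cite[Problem~3]{TuWe}.

\begin{problem}
For a countable lattice $K$ and a countable distributive \jzs~$S$, does each
\jzh\ $\Conc K\to S$ have a lift into some lattice?
\end{problem}

Theorems \ref{T:Repr} and~\ref{T:NonRepr} locate the least size of a
nonrepresentable \ckcb\ semilattice at~$\kappa^{++}$ when $\kappa$ is regular and
$\kappa^{<\kappa}\leq\kappa^{++}$. We do not know whether the arithmetical
assumption is needed.

\begin{problem}
Can one prove in \textup{ZFC} that some conditionally $\aleph_1$-co-Brouwerian
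\jzs\ of size~$\aleph_3$ is not isomorphic to $\Conc L$ for any lattice~$L$?
\end{problem}

\end{document}
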